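% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\loadbold
\nologo
\magnification=\magstephalf

\topmatter
\title
A short proof that the CCR heat flow is pure
\endtitle
\enddate
\abstract
Arveson showed that the heat flow of the canonical commutation
relations is a pure CP semigroup without normal invariant states, and
that the same is true of its minimal dilation to an $E_0$-semigroup.
His proof of purity rests on spectral synthesis and on a band-limited
approximation of Gaussian measures. We replace both by a change of
variable and the Hahn--Banach theorem. The same change of variable
shows directly that the dilation has trivial tail algebra.

The proof covers any finite number of degrees of freedom, and it yields
Arveson's noncommutative Beurling theorem as a corollary.
\endabstract
\endtopmatter

\document

\subhead 1. The heat flow, first properties
\endsubhead

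Let $P=(P_1,\dots,P_n)$ and $Q=(Q_1,\dots,Q_n)$ be the momentum and
position operators in $L^2(\Bbb R^n)$, $1\leq n<\infty$. The unitaries
$W_z=e^{i(x\cdot Q+y\cdot P)}$, $z=(x,y)\in\Bbb R^{2n}$, depend strongly
continuously on $z$, have only scalars in their commutant, and
multiply by the rule
$$
W_zW_{z'}=e^{i\omega(z,z')}W_{z+z'},\qquad
\omega(z,z')=\tfrac12(x'\cdot y-x\cdot y'). \tag{1.1}
$$
A family of unitaries with these three properties is called an
irreducible Weyl system. We fix one, acting on a separable Hilbert space $H$.
By the double commutant theorem its linear span is weak$^*$-dense in
$\Cal B(H)$, so normal maps and normal functionals are determined by their
values on the $W_z$.

A {\it CP semigroup} is a semigroup $\phi=\{\phi_t:t\geq0\}$ of unital
normal completely positive maps of $\Cal B(H)$, with $\phi_0$ the
identity, whose orbits $t\mapsto\phi_t(A)$ are weakly continuous. The
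{\it CCR heat flow} is the CP semigroup for which
$$
\phi_t(W_z)=e^{-t|z|^2}W_z,\qquad z\in\Bbb R^{2n},\ t\geq0. \tag{1.2}
$$
The main theorem of Arveson's paper \cite{2} says that $\phi$ brings
any two normal states together in norm, although it fixes none, and that
its minimal dilation is a pure $E_0$-semigroup with no normal invariant
state. These assertions are Theorems 1.6, 3.2 and 3.5 below. In this
section we construct $\phi$ and dispose of its invariant functionals.

Put $\gamma_z(A)=W_zAW_z^*$. From (1.1) we have
$$
\gamma_z\circ\gamma_\zeta=\gamma_{z+\zeta},\qquad
\gamma_\zeta(W_z)=e^{2i\omega(\zeta,z)}W_z. \tag{1.3}
$$
For $f\in L^1(\Bbb R^{2n})$ and $r\geq0$, define an average of these
automorphisms by the weak integral
$$
M^f_r(A)=\int_{\Bbb R^{2n}}f(\zeta)\,\gamma_{r\zeta}(A)\,d\zeta,
\qquad A\in\Cal B(H). \tag{1.4}
$$
Then $\|M^f_r\|\leq\|f\|_1$, and $M^f_r$ is unital and completely positive
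if $f$ is a probability density. The map $M^f_r$ is normal. Indeed, if
$\rho$ is a normal functional then $\zeta\mapsto\rho\circ\gamma_\zeta$ is
norm continuous, as one checks on vector functionals, and therefore
$\rho\circ M^f_r=\int f(\zeta)\,\rho\circ\gamma_{r\zeta}\,d\zeta$ is a
Bochner integral in the predual. By (1.3),
$$
M^f_r(W_z)=\hat f(rz)W_z,\qquad\text{where}\quad
\hat f(z)=\int_{\Bbb R^{2n}}e^{2i\omega(\zeta,z)}f(\zeta)\,d\zeta. \tag{1.5}
$$
Here $\hat f$ is the ordinary Fourier transform of $f$ composed with a
rotation of $\Bbb R^{2n}$.

\proclaim{Theorem 1.6}
Exactly one CP semigroup $\phi$ satisfies (1.2), namely
$$
\phi_t=M^g_{\sqrt t},\qquad g(\zeta)=(4\pi)^{-n}e^{-|\zeta|^2/4}. \tag{1.7}
$$
It leaves no nonzero normal linear functional invariant.
\endproclaim

\demo{Proof}
The function $g$ is a probability density with $\hat g(z)=e^{-|z|^2}$.
So the maps (1.7) are unital, normal and completely positive, and they
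satisfy (1.2). Continuity in $t$ follows from (1.4) by dominated
convergence. Uniqueness and the semigroup law need only be checked on
the $W_z$, where they are clear.

If $\rho$ is normal and invariant then $\rho(W_z)=e^{-|z|^2}\rho(W_z)$.
Thus the continuous function $z\mapsto\rho(W_z)$ vanishes off the origin,
hence everywhere, and $\rho=0$. \qed
\enddemo

\remark{Remarks}
Nothing in this section is new. The proof just given is essentially
that of \cite{2, Theorem 1.10}, and semigroups of this type were studied
earlier by Davies \cite{4} and by Evans and Lewis \cite{6}. The integral
(1.4) is Werner's convolution of a function with an operator \cite{14}.
Markiewicz \cite{11} treats general convolution semigroups in this way and
identifies the product systems of their dilations.
\endremark

\subhead 2. Averaging over phase space
\endsubhead

When $r$ is large, the average $M^f_r$ is spread so widely that a fixed
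translation hardly changes it. Together with irreducibility, this gives the
following result, which is the only tool needed in section 3.

\proclaim{Theorem 2.1}
Let $f\in L^1(\Bbb R^{2n})$. Then
\roster
\item"(i)" $\lim_{r\to\infty}\|\gamma_z\circ M^f_r-M^f_r\|=0$ for every
$z\in\Bbb R^{2n}$;
\item"(ii)" $\lim_{r\to\infty}\|\rho\circ M^f_r\|=0$ for every normal
linear functional $\rho$ with $\rho(\bold 1)=0$.
\endroster
\endproclaim

\demo{Proof}
(i) Since $\gamma_z\circ\gamma_{r\zeta}=\gamma_{r(\zeta+z/r)}$, a change of
variable in (1.4) gives
$\gamma_z(M^f_r(A))=\int f(\zeta-z/r)\gamma_{r\zeta}(A)\,d\zeta$. Hence
$$
\|\gamma_z\circ M^f_r-M^f_r\|\leq
\int_{\Bbb R^{2n}}|f(\zeta-z/r)-f(\zeta)|\,d\zeta, \tag{2.2}
$$
and the right side tends to $0$ because translation is continuous in $L^1$.

(ii) Let $\Cal N$ be the space of normal functionals $\rho$ such that
$\|\rho\circ M^f_r\|\to0$. It is norm closed, since
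$\|M^f_r\|\leq\|f\|_1$. By (i), it contains $\sigma\circ\gamma_z-\sigma$
for every normal functional $\sigma$ and every $z$. An operator annihilated
by $\Cal N$ is therefore fixed by every $\gamma_z$, so it is a scalar by
irreducibility. As $\Cal B(H)$ is the dual of the space of normal
functionals, the Hahn--Banach theorem shows that $\Cal N$ contains every
normal functional that vanishes on the scalars. \qed
\enddemo

\remark{Remarks}
Both steps are classical devices. Part (i) is the usual verification of
Reiter's condition for Euclidean space. The passage from (i) to (ii) is the
standard argument of abstract mean ergodic theory, for which see Eberlein
\cite{5}. It is familiar from the study of averages of group
representations and of the Choquet--Deny equation; see \cite{8}, \cite{10},
\cite{12}. Estimates related to (2.2), for commutators with $P$ and $Q$, occur in
the work of K\"onig and Rouz\'e on beam splitter channels \cite{9} and, in
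Hilbert--Schmidt norm, in that of Fagnola and Girotti on Gaussian
semigroups \cite{7}. Our contribution is the observation that these two
elementary steps suffice for Arveson's theorem.
\endremark

The noncommutative Beurling theorem \cite{2, Theorem 2.1} was the main
ingredient of the original proof. We will not use it, but it follows
quickly from Theorem 2.1. The deduction imitates the rescaling argument
in the usual proof of Wiener's Tauberian theorem \cite{13, Chapter 9}.

\proclaim{Corollary 2.3}
Suppose that $T$ is a trace class operator and
$\operatorname{trace}(TW_w)=0$ at some point $w$. Then $T$ is a trace norm
limit of operators $T_r$ such that each function
$z\mapsto\operatorname{trace}(T_rW_z)$ vanishes near $w$.
\endproclaim

\demo{Proof}
By (1.1), the isometry $T\mapsto TW_w$ reduces us to $w=0$. Let
$\rho(A)=\operatorname{trace}(TA)$, and take a Schwartz function $f$ with
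$\hat f=1$ on the unit ball. The normal functionals
$\rho_r=\rho-\rho\circ M^f_r$ converge in norm to $\rho$ by
Theorem 2.1, and $\rho_r(W_z)=(1-\hat f(rz))\rho(W_z)=0$ for $|z|<1/r$.
Let $T_r$ be the trace class operator that represents $\rho_r$. \qed
\enddemo

\subhead 3. Purity of the flow and of its dilations
\endsubhead

Following \cite{1}, we call a CP semigroup $\phi$ {\it pure} if
$$
\lim_{t\to\infty}\|\rho_1\circ\phi_t-\rho_2\circ\phi_t\|=0 \tag{3.1}
$$
for all normal states $\rho_1,\rho_2$.

\proclaim{Theorem 3.2}
The CCR heat flow is pure.
\endproclaim

\demo{Proof}
Apply Theorem 2.1 (ii) with $f=g$, $r=\sqrt t$ and
$\rho=\rho_1-\rho_2$. \qed
\enddemo

A CP semigroup $\alpha$ on $\Cal B(K)$ that consists of $*$-endomorphisms
is an {\it $E_0$-semigroup}. For these, purity is customarily defined by
requiring that the tail algebra
$$
\Cal T=\bigcap_{t\geq0}\alpha_t(\Cal B(K))
$$
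contain only scalars. This is equivalent to (3.1) for $\alpha$
\cite{1, Proposition 1.1}, but we will not need the equivalence.

Suppose that $K\supseteq H$, let $p$ be the projection onto $H$, and
identify $\Cal B(H)$ with $p\Cal B(K)p$. We say that $\alpha$ is a
{\it dilation} of $\phi$ if
$$
\gather
\alpha_t(p)\geq p\quad\text{for all }t\geq 0,\qquad
\alpha_t(p)\uparrow\bold 1\quad\text{as }t\to\infty, \tag{3.3}\\
p\alpha_t(A)p=\phi_t(A),\qquad A\in\Cal B(H),\ t\geq0. \tag{3.4}
\endgather
$$
By a theorem of Bhat \cite{3}, every CP semigroup has a dilation in this
sense, and among its dilations there is a minimal one, unique up to
conjugacy; see also \cite{1, section 2}. As in \cite{2}, we quote this only to know
that the minimal dilation exists. The proof below uses no
property of it other than (3.3) and (3.4).

\proclaim{Theorem 3.5}
Every dilation $\alpha$ of the CCR heat flow, and in particular the
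minimal one, has tail algebra $\Bbb C\cdot\bold 1$ and has no normal
invariant state.
\endproclaim

\demo{Proof}
Each $\alpha_t$ is a unital normal endomorphism of a factor, hence is
isometric. So for $X\in\Cal T$ and $t\geq0$ there is a unique $X_t$ with
$X=\alpha_t(X_t)$, and $\|X_t\|=\|X\|$. Uniqueness gives
$X_t=\alpha_s(X_{s+t})$ for every $s$, so that $X_t\in\Cal T$. Since
$p\leq\alpha_t(p)$,
$$
pXp=p\,\alpha_t(pX_tp)\,p=\phi_t(pX_tp). \tag{3.6}
$$
It follows that for all $z$ and $t$,
$$
\|\gamma_z(pXp)-pXp\|\leq\|\gamma_z\circ\phi_t-\phi_t\|\cdot\|X\|.
$$
The right side tends to $0$ as $t\to\infty$ by Theorem 2.1 (i). Hence $pXp$
commutes with every $W_z$, and $pXp=cp$ for some scalar $c$.

The same reasoning applies to $X_t\in\Cal T$, so $pX_tp$ is a multiple of
$p$ as well, and (3.6) shows that $pX_tp=cp$. Applying $\alpha_t$ we obtain
$$
\alpha_t(p)X\alpha_t(p)=c\,\alpha_t(p).
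$$
Now let $t\to\infty$. By (3.3), $X=c\bold 1$.

For the last assertion we argue as in \cite{2, Proposition 3.5}. A normal
invariant state $\sigma$ would satisfy $\sigma(p)=\sigma(\alpha_t(p))\to1$.
Then $\sigma(p)=1$, so $\sigma(pYp)=\sigma(Y)$ for all $Y\in\Cal B(K)$. By
(3.4), the restriction of $\sigma$ to $\Cal B(H)$ would be a normal
$\phi$-invariant state, which Theorem 1.6 excludes. \qed
\enddemo

\remark{Remarks}
The only earlier proof of Theorem 3.2 known to us is Arveson's \cite{2}. It
first derives Corollary 2.3 from Beurling's theorem on spectral synthesis.
It then uses the Plancherel theorem to approximate Gaussian measures by
measures whose Fourier transforms have small support, and finally combines
the two approximations. Purity of the dilation is quoted from
\cite{1, Proposition 2.4}. The proofs of Theorems 3.2 and 3.5 above use none of these results, and the only
Fourier analysis left in them is the formula for $\hat g$, which identifies
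the semigroup.

The particular shape of $g$ played no part in section 2. For instance, the
density $f(\zeta)=\prod_{k=1}^{2n}\pi^{-1}(1+\zeta_k^2)^{-1}$ gives the
Cauchy semigroup $\psi_t=M^f_t$ of \cite{2}, and the proofs above apply to
it with $r=t$.

Arveson left open whether his results on purity extend to infinitely many
degrees of freedom. They do when the covariance is summable and
nondegenerate. Let $W$ be the Fock Weyl system over
$E=\ell^2(\Bbb N;\Bbb R^2)$, which is strongly continuous and irreducible,
and let $\lambda_k>0$ satisfy $\sum_k\lambda_k<\infty$. Take independent
random vectors $\zeta_k\in\Bbb R^2$, each with the density $g$ of (1.7) for
$n=1$. The law $\mu$ of the sequence $(\sqrt{\lambda_k}\,\zeta_k)$ is carried by
$E$. As in Theorem 1.6, the maps
$\phi_t=\int_E\gamma_{\sqrt t\,\zeta}\,d\mu(\zeta)$ form a CP semigroup with
$$
\phi_t(W_z)=\exp\Big(-t\sum_k\lambda_k|z_k|^2\Big)W_z,\qquad z\in E,
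$$
and with no normal invariant state. If $z_k$ is the only nonzero entry of
$z$, a change of variable in $\zeta_k$ alone gives
$$
\|\gamma_z\circ\phi_t-\phi_t\|\leq
\int_{\Bbb R^2}\big|g\big(\zeta-z_k/\sqrt{\lambda_kt}\,\big)-g(\zeta)\big|\,d\zeta
\longrightarrow0.
$$
Such $z$ generate a dense subgroup of $E$, so only scalars commute with all
of the corresponding $W_z$. The proofs of Theorems 2.1 (ii), 3.2 and 3.5
require nothing more. Thus this semigroup is pure, and its dilations are
pure and have no normal invariant states.
\endremark

\Refs

\ref\no 1\by Arveson, W.\paper Pure $E_0$-semigroups and absorbing states
\jour Comm. Math. Phys.\vol 187\yr 1997\pages 19--43\endref

\ref\no 2\bysame\paper The heat flow of the CCR algebra
\jour Bull. London Math. Soc.\vol 34\yr 2002\pages 73--83
\finalinfo Statement numbers refer to arXiv:math/0005250\endref

\ref\no 3\by Bhat, B. V. R.\paper An index theory for quantum dynamical
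semigroups\jour Trans. Amer. Math. Soc.\vol 348\yr 1996\pages 561--583\endref

\ref\no 4\by Davies, E. B.\book Quantum theory of open systems
\publ Academic Press\publaddr London\yr 1976\endref

\ref\no 5\by Eberlein, W. F.\paper Abstract ergodic theorems and weak almost
periodic functions\jour Trans. Amer. Math. Soc.\vol 67\yr 1949
\pages 217--240\endref

\ref\no 6\by Evans, D. E. and Lewis, J. T.\paper Some semigroups of completely
positive maps on the CCR algebra\jour J. Funct. Anal.\vol 26\yr 1977
\pages 369--377\endref

\ref\no 7\by Fagnola, F. and Girotti, F.\paper Irreducibility and
regularisation properties of Gaussian quantum Markov semigroups
\paperinfo arXiv:2609.01547\yr 2026\endref

\ref\no 8\by Jaworski, W. and Neufang, M.\paper The Choquet--Deny equation in a
Banach space\jour Canad. J. Math.\vol 59\yr 2007\pages 795--827\endref

\ref\no 9\by K\"onig, R. and Rouz\'e, C.\paper Limitations of local update
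recovery in stabilizer-GKP codes: a quantum optimal transport approach
\paperinfo arXiv:2309.16241\yr 2023\endref

\ref\no 10\by Lin, M. and Wittmann, R.\paper Ergodic sequences of averages of
group representations\jour Ergodic Theory Dynam. Systems\vol 14\yr 1994
\pages 181--196\endref

\ref\no 11\by Markiewicz, D.\paper On the product system of a completely
positive semigroup\jour J. Funct. Anal.\vol 200\yr 2003\pages 237--280\endref

\ref\no 12\by Mustafayev, H.\paper On the convergence of iterates of
convolution operators in Banach spaces\jour Math. Scand.\vol 126\yr 2020
\pages 339--366\endref

\ref\no 13\by Rudin, W.\book Functional analysis\bookinfo second edition
\publ McGraw-Hill\publaddr New York\yr 1991\endref

\ref\no 14\by Werner, R.\paper Quantum harmonic analysis on phase space
\jour J. Math. Phys.\vol 25\yr 1984\pages 1404--1411\endref

\endRefs
\enddocument
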